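\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk} \em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ps}{\mathcal{M}}
\newcommand{\go}{\mathcal{G}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\sca}{\mathscr{A}}
\newcommand{\scb}{\mathscr{B}}
\newcommand{\scv}{\mathscr{V}}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\qed}{\hfill {\small Q.E.D.} \par\medskip}
\newcommand{\proof}{\noindent \textsc{Proof.} }
\newcommand{\article}[3]{\textsc{#1}, {\itshape #2}, #3.}

\begin{document}

\title{\textbf{On infinite-volume mixing for random walks: \\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

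\begin{abstract}
  Lenci proved that the lattices of baker's maps which represent
  strongly aperiodic random walks in $\Z^d$ are mixing in five
  infinite-volume senses, provided the jumps have enough moments. We
  give a short and self-contained proof of the whole theorem, with no
  moment condition. The Fourier analysis is replaced by one inequality
  of Doeblin type. No coupling, zero-one law or limit theorem for
  random walks is used.
\end{abstract}

\section{Historical introduction}
\label{sec-intro}

When a map $T$ preserves an infinite measure $\mu$, the usual formula
for mixing must be modified. The classical proposals for doing so are
due to Hopf \cite{h}, Krickeberg \cite{kr}, and Krengel and Sucheston
\cite{ks}. In 2010 Lenci \cite{l1} suggested testing the dynamics on
\emph{global observables}, which are bounded functions $F$ whose means
over large regions approach a number $\avg(F)$. He formulated five
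definitions of mixing in these terms. His main result
\cite[Thm.~4.6]{l1} verifies all five for strongly aperiodic random
walks in $\Z^d$ whose jump distribution $p$ has a finite moment of
order $\max\{2, [d/2]+1\}$.

The core of that theorem is a statement on the lattice. Let $P$ be the
transition operator of the walk and $Q_r$ the operator that averages
over boxes of radius $r$. Then, for bounded $f$,
\begin{equation}
  \label{core}
  \lim_{r \to \infty} \| Q_r f \|_\infty = 0
  \quad \Longrightarrow \quad
  \lim_{n \to \infty} \| P^n f \|_\infty = 0.
\end{equation}
Lenci shows that the convolution power $p^{(n)}$ is $\ell^1$-close to
its own average over boxes of slowly growing radius. This takes a
Sobolev-type inequality for Fourier series, bounds on high derivatives
of the powers of the characteristic function, and a separate argument
for the drift.

Later work provides other routes. In \cite{l2} the weakest form of
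global-local mixing is derived from the K-property, through a theorem
of Lin \cite{li}. Dolgopyat and N\'andori \cite[\S2.1]{dn} obtain
global-local and global-global mixing for $\Z^d$-extensions that
satisfy a local limit theorem. For random walks, the shortest route
that I can assemble from the literature is to deduce (\ref{core}) from
the classical theorem
\begin{equation}
  \label{tv}
  \lim_{n \to \infty} \sum_{\alpha \in \Z^d}
  \big| p^{(n)}_{\alpha+\beta} - p^{(n)}_\alpha \big| = 0,
  \qquad \forall \beta \in \Z^d,
\end{equation}
for which see Stam \cite{st}, Ornstein \cite{o} and Foguel \cite{fo}.
For sequences, a deduction of this kind goes back to Lorentz
\cite{lo}. Since (\ref{tv}) needs no moments, I do not claim that
(\ref{core}) is new, even in this generality. But (\ref{tv}) contains
all the difficulty. Its standard proofs rest on harmonic analysis (cf.\
\cite{rw}), on a zero-one law, on estimates for binomial
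distributions, or on a coupling whose success comes from the
recurrence of an auxiliary walk \cite{lv}.

\medskip

In this note (\ref{core}) is proved directly. Fix $r$. At some time $k$
the walk gives positive probability to every site of some box of
radius $r$. As convolutions commute, this yields a $c>0$ such that
\begin{equation}
  \label{key}
  \| P^{n+k} f \|_\infty \le c \, \| Q_r f \|_\infty
  + (1-c) \, \| P^n f \|_\infty, \qquad \forall n \ge 0.
\end{equation}
The norms $\| P^n f \|_\infty$ are nonincreasing, so they converge. In
the limit $c$ cancels, leaving $\lim_n \| P^n f \|_\infty \le \| Q_r f
\|_\infty$. Thus one never has to estimate $p^{(n)}$: it is enough to
know its support.

The ingredients are old. Splitting off a fixed component from a
transition kernel is Doeblin's device \cite{d}. The way in which
commutativity is used recalls the maximum argument of Erd\H{o}s, Feller
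and Pollard \cite{efp}, familiar from elementary proofs of the
Choquet--Deny theorem \cite[Ch.~XI]{fe}. The point here is to choose as
the Doeblin component the very box average that defines $\avg$. I have
not seen this done elsewhere, though it is elementary enough to have
been noticed before. The reduction of the theorem to a question on the
lattice follows the idea of \cite{l1}. We write it as an exact
identity, from which all the assertions are read off.

Sections \ref{sec-defs} and \ref{sec-rw} recall Lenci's definitions and
state the theorem. The proof is in Section \ref{sec-pf}, and two
routine verifications are in the Appendix. None of the results cited
above is used.

\section{Infinite-volume limit and definitions of mixing}
\label{sec-defs}

Let $T$ preserve the infinite, $\sigma$-finite measure $\mu$ on $(\ps,
\sca)$. Let $\scv$ be a family of sets of finite positive measure which
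contains an increasing sequence with union $\ps$. We write $\mu(g) :=
\int g \, d\mu$ and $\mu_V(F) := \mu(F 1_V) / \mu(V)$. The symbol $V
\nearrow \ps$ stands for the limit $\mu(V) \to \infty$, taken uniformly
over $V \in \scv$. The \emph{average} of $F \in L^\infty$, if it
exists, is
\begin{equation}
  \avg(F) := \lim_{V \nearrow \ps} \mu_V(F).
\end{equation}
Since $|\mu_V(F)| \le \| F \|_\infty$, the functions that have an
average form a closed subspace of $L^\infty$, on which $|\avg(F)| \le
\| F \|_\infty$.

Take a class $\go$ of such functions (the \emph{global observables})
and a class $\lo \subseteq L^1$ (the \emph{local observables}). The two
notions of \emph{global-global mixing} ask that, for all $F, G \in
\go$:
\begin{description}
\item[(M1)] $\avg((F \circ T^n) G)$ exists for large $n$ and tends to
  $\avg(F) \avg(G)$, as $n \to \infty$;
\item[(M2)] $\mu_V((F \circ T^n) G) \to \avg(F) \avg(G)$, as $\min\{ n,
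  \mu(V) \} \to \infty$, uniformly over $V \in \scv$.
\end{description}
For \emph{global-local mixing}, set
\begin{equation}
  C_n(F,g) := \mu((F \circ T^n) g) - \avg(F) \mu(g).
\end{equation}
The three notions, from weakest to strongest, ask that for all $F \in
\go$, as $n \to \infty$:
\begin{description}
\item[(M3)] $C_n(F,g) \to 0$ for all $g \in \lo$ with $\mu(g) = 0$;
\item[(M4)] $C_n(F,g) \to 0$ for all $g \in \lo$;
\item[(M5)] $\sup_{g \in \lo \setminus \{0\}} |C_n(F,g)| / \| g \|_1
  \to 0$.
\end{description}

\section{Mixing for random walks}
\label{sec-rw}

Let $p = \{ p_\beta \}$ be a probability distribution on $\Z^d$, $d \ge
1$, with support $\D$. Enumerate $\D$ and, in that order, cut $[0,1)$
into consecutive intervals $[a_\beta, a_\beta + p_\beta)$, $\beta \in
\D$. Put $\varphi_\beta(t) := a_\beta + p_\beta t$.

The phase space $\ps := \Z^d \times [0,1)^2$ is the union of the
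squares $S_\alpha := \{ \alpha \} \times [0,1)^2$. On each of them,
$\sca$ and $\mu$ are the Lebesgue $\sigma$-algebra and measure. The map
of \cite{l1} is given by
\begin{equation}
  \label{def-map}
  T(\alpha; \varphi_\beta(s), t) := (\alpha + \beta; s,
  \varphi_\beta(t)), \qquad \alpha \in \Z^d,\ \beta \in \D,\
  s,t \in [0,1).
\end{equation}
It is a bijection, preserves $\mu$, and commutes with the translations
of $\Z^d$. The family $\scv$ consists of the sets
\begin{equation}
  V_{\gamma,r} := (\gamma + B_r) \times [0,1)^2, \qquad
  B_r := \{ -r, \ldots, r \}^d,
\end{equation}
for all $\gamma \in \Z^d$ and $r \in \Z^+$.

For $j \in \Z$, let $X_j(x)$ be the $\Z^d$-component of $T^j x$, and
let $\scb_{\ell,m}$ be the $\sigma$-algebra generated by $X_\ell,
\ldots, X_m$. For $m \in \N = \{0,1,\ldots\}$, the observables are
\begin{align}
  \go_m &:= \{ F \in L^\infty(\ps, \scb_{-m,m}, \mu) \mid \avg(F)
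  \mbox{ exists} \}, & \go &:= \overline{\textstyle \bigcup_m \go_m}, \\
  \lo_m &:= L^1(\ps, \scb_{-m,m}, \mu), & \lo &:= L^1(\ps, \sca, \mu),
\end{align}
with the closure taken in $L^\infty$. Both $\go_m$ and $\lo_m$ increase
with $m$. The next lemma says that $\{ X_j \}$ is the random walk
defined by $p$.

\begin{lemma}
  \label{lem-cyl}
  For $\ell \le 0 \le m$ and $\alpha_\ell, \ldots, \alpha_m \in \Z^d$,
  \begin{equation}
    \label{cyl}
    \mu( X_\ell = \alpha_\ell, \ldots, X_m = \alpha_m ) =
    \prod_{j=\ell+1}^m p_{\alpha_j - \alpha_{j-1}}.
  \end{equation}
  If $\# \D \ge 2$, then $\bigcup_m \lo_m$ is dense in $\lo$.
\end{lemma}

\proof See Appendix \ref{subs-cyl}.

\begin{theorem}
  \label{thm-rw}
  Suppose that the walk is strongly aperiodic, that is,
  \begin{equation}
    \label{aper}
    \mathrm{span}_\Z \{ \beta - \beta' \mid \beta, \beta' \in \D \}
    = \Z^d.
  \end{equation}
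  Then $(\ps, \sca, \mu, T)$ satisfies:
  \begin{itemize}
  \item[(a)] \emph{\textbf{(M5)}} for $\go_m$ and $\lo_m$, for every
    $m \in \N$;
  \item[(b)] \emph{\textbf{(M4)}} and \emph{\textbf{(M3)}} for $\go$
    and $\lo$;
  \item[(c)] \emph{\textbf{(M2)}} for $\go$;
  \item[(d)] \emph{\textbf{(M1)}} for $F, G \in \go_m$, for every $m
    \in \N$, when $F$ is $\Z^d$-periodic, i.e., $F(\alpha; y)$ does not
    depend on $\alpha$. In fact, $\avg((F \circ T^n) G) = \avg(F)
    \avg(G)$ for all $n \ge 2m$.
  \end{itemize}
\end{theorem}

\begin{remark}
  \label{rk-sharp}
  This is \cite[Thm.~4.6]{l1} without its moment hypothesis. There,
  (\ref{aper}) is written with $\beta'$ fixed. The span is the same,
  because $\beta - \beta'' = (\beta - \beta') - (\beta'' - \beta')$.
  The remaining hypothesis cannot be weakened: each of \emph{(a)},
  \emph{(b)}, \emph{(c)} implies (\ref{aper}); see Appendix
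  \ref{subs-sharp}.
\end{remark}

\section{Proof of Theorem \ref{thm-rw}}
\label{sec-pf}

There are three stages.

\medskip
\emph{Stage 1:} We prove (\ref{core}).

\smallskip
\emph{Stage 2:} We express the correlations of $T$ by means of $P$.

\smallskip
\emph{Stage 3:} We read off \emph{(a)--(d)}.

\medskip\noindent
Let $p^{(n)}$ be the $n$-fold convolution of $p$, with $p^{(0)}$ the
unit mass at 0. For $f \in \ell^\infty(\Z^d)$, set
\begin{equation}
  Pf(\alpha) := \sum_{\beta \in \Z^d} p_\beta \, f(\alpha + \beta),
  \qquad
  Q_r f(\alpha) := \frac1{\# B_r} \sum_{\beta \in B_r}
  f(\alpha + \beta).
\end{equation}
These operators commute, fix the constants, and do not increase the
sup norm. Also, $P^n f(\alpha) = \sum_\beta p^{(n)}_\beta f(\alpha +
\beta)$.

\subsection{Stage 1: An inequality on the lattice}

\begin{lemma}
  \label{lem-key}
  Assume \emph{(\ref{aper})}. For all $f \in \ell^\infty(\Z^d)$ and $r
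  \in \Z^+$,
  \begin{displaymath}
    \lim_{n \to \infty} \| P^n f \|_\infty \le \| Q_r f \|_\infty.
  \end{displaymath}
\end{lemma}

\proof By (\ref{aper}), each $\beta \in B_r$ equals $u_\beta -
v_\beta$, where $u_\beta$ and $v_\beta$ are sums of the same number
$k_\beta$ of elements of $\D$. Put $k := \sum_{\beta \in B_r} k_\beta$
and $\gamma := \sum_{\beta \in B_r} v_\beta$. Replacing the single term
$v_\beta$ by $u_\beta$ in the last sum exhibits $\gamma + \beta$ as a
sum of $k$ elements of $\D$. So $p^{(k)}$ is positive on $\gamma +
B_r$.

Let $c := \# B_r \cdot \min_{\beta \in B_r} p^{(k)}_{\gamma + \beta}
\in (0,1]$. Then $p^{(k)}$ is $c$ times the uniform distribution on
$\gamma + B_r$, plus a nonnegative remainder of mass $1-c$. Hence, for
every bounded $h$,
\begin{equation}
  \| P^k h \|_\infty \le c \, \| Q_r h \|_\infty + (1-c) \,
  \| h \|_\infty.
\end{equation}
Take $h = P^n f$. Since $\| Q_r P^n f \|_\infty = \| P^n Q_r f
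\|_\infty \le \| Q_r f \|_\infty$, we get (\ref{key}). The
nonincreasing sequence $\| P^n f \|_\infty$ has a limit $L$, and
(\ref{key}) gives $L \le c \| Q_r f \|_\infty + (1-c) L$. As $c>0$,
this is the assertion.
\qed

\subsection{Stage 2: From the map to the lattice}

\begin{lemma}
  \label{lem-red}
  Given $F \in \go_m$, define the bounded function $f(\alpha) :=
  \int_{S_\alpha} F \circ T^m \, d\mu$. Then, for all $g \in \lo_m$ and
  $n \ge 2m$,
  \begin{equation}
    \label{markov}
    \mu((F \circ T^n) g) = \mu \big( (P^{n-2m} f)(X_m) \, g \big).
  \end{equation}
  Moreover,
  \begin{equation}
    \label{box}
    \lim_{r \to \infty} \| Q_r f - \avg(F) \|_\infty = 0.
  \end{equation}
\end{lemma}

\proof Write $F = \Phi(X_{-m}, \ldots, X_m)$ with $\Phi$ bounded, so
that $F \circ T^n = \Phi(X_{n-m}, \ldots, X_{n+m})$. By (\ref{cyl}),
$f(\alpha)$ is the expectation of $\Phi$ along a walk of $2m$ steps
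started at $\alpha$.

Let $A$ be one of the countably many atoms of $\scb_{-m,m}$, and let
$\alpha$ be the value of $X_m$ on $A$. Again by (\ref{cyl}),
conditionally on $A$, the sequence $X_m, X_{m+1}, \ldots$ is a walk
started at $\alpha$. Thus $X_{n-m} = \alpha + \beta$ with probability
$p^{(n-2m)}_\beta$, and in that case the next $2m$ steps give $F \circ
T^n$ the expectation $f(\alpha + \beta)$. Therefore $\int_A F \circ T^n
\, d\mu = \mu(A) \, P^{n-2m} f(\alpha)$. Multiplying by the value of
$g$ on $A$ and summing over $A$ proves (\ref{markov}).

Now let $V = V_{\gamma,r}$. Then $Q_r f(\gamma) = \mu_V(F \circ T^m)$.
The invariance of $\mu$ gives $\int_V F \, d\mu = \int_{T^{-m} V} F
\circ T^m \, d\mu$ and $\mu(T^{-m} V \setminus V) = \mu(V \setminus
T^{-m} V)$. So
\begin{align}
  | Q_r f(\gamma) - \mu_V(F) | &\le 2 \| F \|_\infty \,
  \frac{ \mu(V \setminus T^{-m} V) }{ \mu(V) } \nonumber \\
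  &= 2 \| F \|_\infty \sum_{\beta \in \Z^d} p^{(m)}_\beta \,
  \frac{ \# ( B_r \setminus (B_r - \beta) ) }{ \# B_r }.
\end{align}
The last fraction is at most 1 and, for each $\beta$, vanishes as $r
\to \infty$. By dominated convergence the sum vanishes too, and it does
not depend on $\gamma$. Since $\mu_V(F) \to \avg(F)$ uniformly in
$\gamma$, (\ref{box}) follows.
\qed

\subsection{Stage 3: The four assertions}

Let $F \in \go_m$ and let $f$ be as in Lemma \ref{lem-red}. Apply Lemma
\ref{lem-key} to $f - \avg(F)$ and let $r \to \infty$. By (\ref{box}),
\begin{equation}
  \vartheta_n := \| P^{n-2m} f - \avg(F) \|_\infty \to 0, \qquad
  \mbox{as } n \to \infty.
\end{equation}
By (\ref{markov}), for all $g \in \lo_m$ and $n \ge 2m$,
\begin{equation}
  \label{gl}
  | C_n(F,g) | \le \vartheta_n \, \| g \|_1.
\end{equation}
This is \emph{(a)}.

In particular, $C_n(F,g) \to 0$ for $F \in \bigcup_m \go_m$ and $g \in
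\bigcup_m \lo_m$. The first union is dense in $\go$ by definition. The
second is dense in $\lo$ by Lemma \ref{lem-cyl}, since (\ref{aper})
forces $\# \D \ge 2$. The forms $C_n$ are bilinear and $|C_n(F,g)| \le
2 \| F \|_\infty \| g \|_1$ for all $n$. So the convergence extends to
$\go \times \lo$, which gives \emph{(b)}.

For $F, G \in \go_m$ and $V \in \scv$, the function $g := G 1_V /
\mu(V)$ lies in $\lo_m$, and (\ref{gl}) yields
\begin{equation}
  \label{gg}
  \big| \mu_V((F \circ T^n) G) - \avg(F) \mu_V(G) \big| \le
  \vartheta_n \, \| G \|_\infty.
\end{equation}
As $\mu_V(G) \to \avg(G)$, \textbf{(M2)} holds for $\bigcup_m \go_m$.
It extends to $\go$ because the bilinear forms $\mu_V((F \circ T^n) G)
- \avg(F) \avg(G)$ are bounded by $2 \| F \|_\infty \| G \|_\infty$,
uniformly in $n$ and $V$. This proves \emph{(c)}.

Finally, if $F \in \go_m$ is $\Z^d$-periodic, so is $F \circ T^m$. Then
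$f$ is constant, and by (\ref{box}) it equals $\avg(F)$. Hence
$\vartheta_n = 0$ for all $n \ge 2m$. Letting $V \nearrow \ps$ in
(\ref{gg}) shows that $\avg((F \circ T^n) G)$ exists and equals
$\avg(F) \avg(G)$, which is \emph{(d)}.
\qed

\begin{remark}
  The proof of Lemma \ref{lem-key} works unchanged in $\ell^1(\Z^d)$.
  For $f = 1_{\{\beta\}} - 1_{\{0\}}$ one has $\| Q_r f \|_1 \to 0$,
  whence $\| P^n f \|_1 \to 0$. So the classical theorem (\ref{tv}) is
  also a consequence of the argument.
\end{remark}

\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-cyl}}
\label{subs-cyl}

Put $\beta_j := \alpha_j - \alpha_{j-1}$ and $I := [0,1)$. If some
$\beta_j \notin \D$, the set in (\ref{cyl}) is empty and both sides
vanish. Otherwise, iterating (\ref{def-map}) forward and backward shows
that the set is the rectangle
\begin{equation}
  \{ \alpha_0 \} \times
  (\varphi_{\beta_1} \circ \cdots \circ \varphi_{\beta_m})(I) \times
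  (\varphi_{\beta_0} \circ \varphi_{\beta_{-1}} \circ \cdots \circ
  \varphi_{\beta_{\ell+1}})(I),
\end{equation}
an empty composition being the identity. Since $\varphi_\beta$ scales
lengths by $p_\beta$, (\ref{cyl}) follows.

If $\# \D \ge 2$, then $\lambda := \max_\beta p_\beta < 1$, and the
atoms of $\scb_{-m,m}$ are rectangles with sides at most $\lambda^m$.
Take a function that is uniformly continuous on one square $S_\alpha$
and zero elsewhere. Its averages over these atoms converge to it
uniformly on $S_\alpha$, hence in $L^1$. Such functions span a dense
subspace of $\lo$.
\qed

\subsection{Necessity of the aperiodicity condition}
\label{subs-sharp}

We justify the last claim of Remark \ref{rk-sharp}, by a variant of an
example in \cite[\S4]{l1}. Suppose the span $H$ in (\ref{aper}) is a
proper subgroup. Being finitely generated, abelian and nontrivial,
$\Z^d / H$ has a quotient $\Z / q\Z$ with $q \ge 2$. The resulting
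surjection $\chi: \Z^d \longrightarrow \Z / q\Z$ is constant on $\D$,
so $\chi(X_q) = \chi(X_0)$.

Let $F$ be the indicator function of $\{ \chi(X_0) = 0 \}$. It is
periodic under $q\Z^d$, so $F \in \go_0$ with $\avg(F) = 1/q$. Also $F
\circ T^q = F$. Thus $\avg((F \circ T^{qn}) F) = 1/q \ne \avg(F)^2$ for
all $n$, and \emph{(c)} fails. Choose $\alpha$ with $\chi(\alpha) \ne
0$ and let $g := 1_{S_0} - 1_{S_\alpha} \in \lo_0$. Then $\mu(g) = 0$
and $C_{qn}(F,g) = 1$ for all $n$, so \emph{(a)} and \emph{(b)} fail as
well.
\qed

\begin{thebibliography}{EFP}
\footnotesize

\bibitem[D]{d} \article{W.~Doeblin}{Sur les propri\'et\'es
  asymptotiques de mouvements r\'egis par certains types de
  cha\^{\i}nes simples}{Bull. Math. Soc. Roumaine Sci. \textbf{39}
  (1937), no.~1, 57--115; no.~2, 3--61}

\bibitem[DN]{dn} \article{D.~Dolgopyat and P.~N\'andori}{Infinite
  measure mixing for some mechanical systems}{arXiv:1812.01174}

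\bibitem[EFP]{efp} \article{P.~Erd\H{o}s, W.~Feller and H.~Pollard}{A
  property of power series with positive coefficients}{Bull. Amer.
  Math. Soc. \textbf{55} (1949), 201--204}

\bibitem[Fe]{fe} \article{W.~Feller}{An introduction to probability
  theory and its applications, Vol.~II}{2nd ed., Wiley, New York, 1971}

\bibitem[Fo]{fo} \article{S.~R.~Foguel}{On iterates of
  convolutions}{Proc. Amer. Math. Soc. \textbf{47} (1975), 368--370}

\bibitem[H]{h} \article{E.~Hopf}{Ergodentheorie}{Springer, Berlin,
  1937}

\bibitem[KS]{ks} \article{U.~Krengel and L.~Sucheston}{On mixing in
  infinite measure spaces}{Z. Wahrsch. Verw. Gebiete \textbf{13}
  (1969), 150--164}

\bibitem[Kr]{kr} \article{K.~Krickeberg}{Strong mixing properties of
  Markov chains with infinite invariant measure}{Proc. Fifth Berkeley
  Sympos. Math. Statist. Probab., Vol.~II, Part~2, 1967, 431--446}

\bibitem[L1]{l1} \article{M.~Lenci}{On infinite-volume mixing}{Comm.
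  Math. Phys. \textbf{298} (2010), 485--514; arXiv:0906.4059}

\bibitem[L2]{l2} \article{M.~Lenci}{Exactness, K-property and infinite
  mixing}{Publ. Mat. Urug. \textbf{14} (2013), 159--170;
  arXiv:1212.4099}

\bibitem[Li]{li} \article{M.~Lin}{Mixing for Markov operators}{Z.
  Wahrsch. Verw. Gebiete \textbf{19} (1971), 231--242}

\bibitem[Lv]{lv} \article{T.~Lindvall}{Lectures on the coupling
  method}{Wiley, New York, 1992}

\bibitem[Lo]{lo} \article{G.~G.~Lorentz}{A contribution to the theory
  of divergent sequences}{Acta Math. \textbf{80} (1948), 167--190}

\bibitem[O]{o} \article{D.~S.~Ornstein}{Random walks. I}{Trans. Amer.
  Math. Soc. \textbf{138} (1969), 1--43}

\bibitem[RW]{rw} \article{T.~Ramsey and Y.~Weit}{Ergodic and mixing
  properties of measures on locally compact abelian groups}{Proc.
  Amer. Math. Soc. \textbf{92} (1984), 519--520}

\bibitem[S]{st} \article{A.~J.~Stam}{On shifting iterated convolutions
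  I}{Compositio Math. \textbf{17} (1965--66), 268--280}

\end{thebibliography}

\end{document}
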